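\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\el}[1]{\ell^{2}(#1)}
\newcommand{\inp}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[weak containment by diagonal entries]{Weak containment for inverse semigroups: a proof by diagonal entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the kernel of a homomorphism from an inverse semigroup $S$ onto a group $G$. Assuming that $C^*(H)$ embeds in $C^*(S)$, Milan proved that weak containment for $S$ is equivalent to weak containment for $H$ together with amenability of $G$. We give a short proof by comparing the diagonal entries of the two regular representations. The same argument covers inverse semigroups with zero. We also show that restriction to an upward closed inverse subsemigroup is a positive map. This answers a question of Milan and shows that his assumption always holds.
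\end{abstract}
\maketitle

\section*{Introduction}

An inverse semigroup $S$ has \textit{weak containment} when its left regular representation $\Lambda_S$ is injective on the full $C^*$-algebra $C^*(S)$. For groups this is amenability. For inverse semigroups the property was studied by Paterson \cite{Pat78} and by Duncan and Paterson \cite{DP85}, and Milan \cite{Mil10} determined how it behaves under extensions. Let $\varphi$ be a homomorphism of $S$ onto a group $G$, and assume that its kernel $H$ is \textit{$C^*$-isometric}, meaning that $C^*(H)$ embeds canonically in $C^*(S)$. Milan's theorem says that $S$ has weak containment exactly when $H$ does and the expectation $\eps : C^*(S) \to C^*(H)$ is faithful, and also exactly when $H$ does and $G$ is amenable \cite[Theorem 2.4 and Corollary 2.5]{Mil10}.

The original proof constructs a coaction of $G$ on the reduced algebra $C^*_r(S)$. Slicing it gives a second expectation, which is shown to be faithful by the method of Quigg \cite{Qui96}. The right regular representation is then used to compare $\Lambda_H$ with the restriction of $\Lambda_S$, and the conclusion is read from a commuting square. The amenability of $G$ is imported from a theorem of Paterson \cite{Pat78}.

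In section 2 we replace the reduced coaction, the second expectation and the right regular representation by one observation: \textit{the matrices $\Lambda_S(a)$ and $\Lambda_H(\eps(a))$ have the same set of diagonal entries}. The reason is that $st = t$ forces $s \in H$, and that this equation is unaffected when $t$ is replaced by $tt^*$. Since a positive operator with zero diagonal is zero, the first form of the theorem follows at once. For the second form we show that $\eps$ is faithful if and only if $G$ is amenable, whether or not $S$ has weak containment, so Paterson's theorem is not needed either. Apart from basic $C^*$-algebra theory, we quote only two textbook criteria for the amenability of a group. Section 3 treats inverse semigroups with zero in the same way.

Several of the tools are familiar. To construct $\eps$ we tensor with the regular representation of $G$, as Milan does. Compressing by almost invariant vectors is the usual argument for crossed products and Fell bundles \cite{BO08, Exe97}, and our estimate in the opposite direction is an instance of Herz's majorization principle \cite{Her70}. The diagonal of $\Lambda_S$ is used by Li \cite{Li17} and by B\'edos and Norling \cite{BN16} to obtain an expectation onto the algebra of the idempotents when $S$ is $E^*$-unitary. For general $S$, Buss, Exel and Meyer \cite{BEM15} work with a related map into a bidual. Here the diagonal is only compared with another diagonal, so we never need to know which algebra it lies in.

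The last section is a supplement, and the proof of Milan's theorem does not depend on it. There we show that the restriction map $\bbC S \to \bbC H$ is positive for every upward closed inverse subsemigroup $H$. This was left open in \cite[Section 6]{Mil10}, and it implies that every kernel is $C^*$-isometric. Embedding theorems of this kind are known for groupoids \cite{KQR01, BM14, ACH21}, but we are not aware of an earlier proof of the algebraic positivity statement.

\section{Preliminaries}

All groups and semigroups are discrete. In an inverse semigroup $S$ we write $s^*$ for the inverse of $s$. The elements $ss^*$ are idempotent, and idempotents commute \cite{Law98}. A \textit{representation} of $S$ is a multiplicative, $*$-preserving map into the operators on a Hilbert space. Its values are partial isometries. The algebra $C^*(S)$ is the completion of $\bbC S$ in the supremum of the norms coming from representations, so each representation extends to $C^*(S)$. Two examples are the trivial representation $s \mapsto 1 \in \bbC$ and the left regular representation on $\el{S}$,
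\[
\Lambda_S(s)\delta_t =
\begin{cases}
\delta_{st} & \text{if } s^*st = t,\\
0 & \text{otherwise.}
\end{cases}
\]

For an inverse subsemigroup $H$ of $S$, the \textit{restriction map} $\eps : \bbC S \to \bbC H$ is the linear map that fixes $H$ and annihilates $S \setminus H$. We call $H$ \textit{$C^*$-isometric} if $C^*(H)$ and $C^*(S)$ induce the same norm on $\bbC H$. In that case we identify $C^*(H)$ with the closure of $\bbC H$ in $C^*(S)$. An expectation $\eps$ is \textit{faithful} if $\eps(a^*a) = 0$ only for $a = 0$.

Let $\lambda$ be the left regular representation of a group $G$. Each of the following conditions is equivalent to the amenability of $G$ \cite[Theorem 2.6.8]{BO08}. The second is Kesten's criterion.
\begin{itemize}
\item[(A)] There is a net of unit vectors $\xi_i \in \el{G}$ with $\inp{\lambda(g)\xi_i,\xi_i} \to 1$ for all $g \in G$.
\item[(K)] $\|\sum_{g \in F}\lambda(g)\| = |F|$ for every finite set $F \subseteq G$.
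\end{itemize}

\section{Weak containment and kernels of homomorphisms}

Throughout this section $\varphi$ is a homomorphism of $S$ onto a group $G$ and $H = \varphi^{-1}(1)$. Note that $H$ contains every idempotent of $S$. We begin with the expectation.

\begin{proposition}\label{prop_exp}
The restriction map extends to a conditional expectation $\eps$ of $C^*(S)$ onto the closure of $\bbC H$. It is faithful if and only if $G$ is amenable.
\end{proposition}

\begin{proof}
Let $C^*(S)$ act faithfully on a Hilbert space $\mcK$, and let $\rho$ be the representation $\rho(s) = s \otimes \lambda(\varphi(s))$ on $\mcK \otimes \el{G}$. A unit vector $\xi \in \el{G}$ gives an isometry $V_\xi : x \mapsto x \otimes \xi$, and
\begin{equation}\label{eq_comp}
V_\xi^*\rho(s)V_\xi = \inp{\lambda(\varphi(s))\xi,\xi}\, s \qquad (s \in S).
\end{equation}
For $\xi = \delta_g$ the right side is $\eps(s)$, whatever $g$ is. So $\eps(a) := V_{\delta_g}^*\rho(a)V_{\delta_g}$ does not depend on $g$ and extends the restriction map. It is a positive contractive projection onto the closure of $\bbC H$, that is, a conditional expectation. Moreover, $\eps(a^*a) = 0$ if and only if $\rho(a)V_{\delta_g} = 0$ for all $g$, which means $\rho(a) = 0$. Thus $\eps$ is faithful if and only if $\rho$ is injective.

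Suppose $G$ is amenable and take $\xi_i$ as in (A). By \eqref{eq_comp}, $V_{\xi_i}^*\rho(a)V_{\xi_i} \to a$ in norm for $a \in \bbC S$. These maps are contractions, so the same holds for all $a \in C^*(S)$. Hence $\rho$ is injective.

Suppose $\rho$ is injective, and so isometric. Given a finite set $F \subseteq G$, choose $s_g \in \varphi^{-1}(g)$ and put $f = \sum_{g \in F} s_g$. For $\eta \in \mcK \otimes \el{G} = \el{G,\mcK}$, let $|\eta| \in \el{G}$ be the function $k \mapsto \norm{\eta(k)}$. Each $s_g$ is a contraction, so $|\rho(f)\eta| \le \sum_{g \in F}\lambda(g)|\eta|$ pointwise. Since the trivial representation sends $f$ to $|F|$, we get
\[
|F| \le \norm{f} = \norm{\rho(f)} \le \Big\|\sum_{g \in F}\lambda(g)\Big\| \le |F|.
\]
By (K), $G$ is amenable.
\end{proof}

Next we compare the two regular representations.

\begin{proposition}\label{prop_diag}
Assume $H$ is $C^*$-isometric. For every $a \in C^*(S)$,
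\[
\Lambda_S(a) = 0 \iff \Lambda_H(\eps(a^*a)) = 0.
\]
\end{proposition}

\begin{proof}
For $s,t \in S$, the diagonal entry $\inp{\Lambda_S(s)\delta_t,\delta_t}$ is $1$ if
\begin{equation}\label{eq_fix}
s^*st = st = t,
\end{equation}
and is $0$ otherwise. Multiplying on the right by $t^*$, and back again by $t$, shows that \eqref{eq_fix} holds for $t$ if and only if it holds with $tt^*$ in place of $t$. Applying $\varphi$ shows that \eqref{eq_fix} can hold only when $s \in H$. Therefore
\[
\inp{\Lambda_S(c)\delta_t,\delta_t} = \inp{\Lambda_H(\eps(c))\delta_h,\delta_h}
\qquad \text{whenever } t \in S,\ h \in H,\ tt^* = hh^*,
\]
first for $c \in S$ and then, by linearity and continuity, for all $c \in C^*(S)$. Given $t$ we may take $h = tt^*$, and given $h$ we may take $t = h$. So $\Lambda_S(c)$ and $\Lambda_H(\eps(c))$ have the same set of diagonal entries. For $c = a^*a$ both operators are positive, and a positive operator vanishes exactly when its diagonal does.
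\end{proof}

We can now prove both forms of Milan's theorem.

\begin{theorem}[Milan]\label{thm_main}
If the kernel $H$ of a surjective homomorphism $\varphi : S \to G$ is $C^*$-isometric, then the following are equivalent:
\begin{itemize}
\item[(i)] $S$ has weak containment,
\item[(ii)] $H$ has weak containment and $\eps$ is faithful,
\item[(iii)] $H$ has weak containment and $G$ is amenable.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Proposition \ref{prop_exp}. By Proposition \ref{prop_diag}, condition (i) says that $\Lambda_H \circ \eps$ is faithful, that is,
\begin{equation}\label{eq_faith}
\Lambda_H(\eps(a^*a)) = 0 \implies a = 0 \qquad (a \in C^*(S)).
\end{equation}
This holds if $\Lambda_H$ is injective and $\eps$ is faithful. Conversely, \eqref{eq_faith} implies that $\eps$ is faithful. Applied to $a \in C^*(H)$, where $\eps(a^*a) = a^*a$, it also implies that $\Lambda_H$ is injective.
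\end{proof}

\section{Weak containment in the presence of a zero}

Now let $S$ have a zero $z$. Every group image of $S$ is then trivial, so one works with a \textit{grading}. This is a map $\varphi : S \setminus \{z\} \to G$ satisfying $\varphi(st) = \varphi(s)\varphi(t)$ whenever $st \neq z$. Put $H = \varphi^{-1}(1) \cup \{z\}$. Nonzero idempotents have degree $1$, so $\varphi(s^*) = \varphi(s)^{-1}$, and $H$ is an inverse subsemigroup containing all idempotents.

The element $z$ is a central projection with $zC^*(S) = \bbC z$. Hence $C^*(S) = \bbC z \oplus C^*_0(S)$, where $C^*_0(S)$ is universal for the representations that annihilate $z$. The operator $\Lambda_S(z)$ is the projection onto $\bbC\delta_z$. So $S$ has weak containment if and only if $C^*_0(S)$ acts faithfully on $\el{S \setminus \{z\}}$. The same remarks apply to $H$, and $H$ is $C^*$-isometric if and only if $C^*_0(H)$ embeds canonically in $C^*_0(S)$. The following is \cite[Theorem 3.2]{Mil10}.

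\begin{theorem}[Milan]\label{thm_zero}
Let $\varphi$ be a grading for which $H$ is $C^*$-isometric. Then restriction extends to a conditional expectation $\eps : C^*_0(S) \to C^*_0(H)$. The semigroup $S$ has weak containment if and only if $H$ has weak containment and $\eps$ is faithful.
\end{theorem}

\begin{proof}
Let $C^*_0(S)$ act faithfully on $\mcK$. Put $\rho(z) = 0$ and $\rho(s) = s \otimes \lambda(\varphi(s))$ for $s \neq z$. This is a representation, because $\rho(st)$ and $\rho(s)\rho(t)$ both vanish when $st = z$. The first paragraph of the proof of Proposition \ref{prop_exp} now constructs $\eps$.

The proof of Proposition \ref{prop_diag} applies with $t$ and $h$ ranging over nonzero elements, since $t \neq z$ gives $tt^* \neq z$, and $st = t \neq z$ gives $\varphi(s) = 1$. So $S$ has weak containment if and only if \eqref{eq_faith} holds on $C^*_0(S)$, and we finish as in Theorem \ref{thm_main}.
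\end{proof}

Amenability of $G$ still makes $\eps$ faithful, by the same compression argument. The converse fails for graph inverse semigroups \cite[Section 4]{Mil10}. The step of Proposition \ref{prop_exp} that is lost is the use of the trivial representation, which does not annihilate $z$.

\section{Positivity of the restriction map}

Let $H$ be any inverse subsemigroup of $S$. An element is \textit{positive in $\bbC H$} if it is a finite sum of terms $b^*b$ with $b \in \bbC H$. The restriction map is \textit{positive} if $\eps(f^*f)$ is positive in $\bbC H$ for all $f \in \bbC S$. We say that $H$ is \textit{upward closed} if $s \in H$ whenever $se \in H$ for some idempotent $e$. The kernel of a homomorphism onto a group has this property.

For groups, Rieffel \cite{Rie74} proved positivity by splitting $f$ along cosets and translating each piece into $H$. In an inverse semigroup one translation may not be enough, because $s^*$ detects only the part $ss^*f$ of $f$. We therefore translate repeatedly, each time removing the part already accounted for.

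\begin{proposition}\label{prop_squares}
Let $f \in \bbC S$, and suppose $s^*t \in H$ for all $s,t$ in the support of $f$. Then $f^*f$ is positive in $\bbC H$.
\end{proposition}

\begin{proof}
List the support as $s_1,\dots,s_n$ and let $p_i = s_is_i^*$. Define
\[
f_0 = f, \qquad f_i = f_{i-1} - p_if_{i-1}, \qquad b_i = s_i^*f_{i-1} \qquad (1 \le i \le n).
\]
Each $f_i$ is a linear combination of elements $p_{j_1}\cdots p_{j_k}s_l$ with $k \ge 0$. Hence $b_i$ is a linear combination of elements $(s_i^*s_{j_1})(s_{j_1}^*s_{j_2})\cdots(s_{j_k}^*s_l)$ of $H$. Since $p_i$ is a projection,
\[
f_{i-1}^*f_{i-1} - f_i^*f_i = f_{i-1}^*p_if_{i-1} = b_i^*b_i.
\]
Finally $f_n = (1-p_n)\cdots(1-p_1)f = 0$, because the factors $1-p_i$ commute and $(1-p_l)s_l = 0$. Summing over $i$ gives $f^*f = \sum_i b_i^*b_i$.
\end{proof}

The next result answers the question in \cite[Section 6]{Mil10}. That positivity implies the $C^*$-isometric property is due to Milan. We include a proof, using the same test vector as \cite{ACH21}, where the method is traced to \cite{KQR01}.

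\begin{theorem}\label{thm_pos}
If $H$ is upward closed in $S$, then $\eps : \bbC S \to \bbC H$ is positive and $H$ is $C^*$-isometric.
\end{theorem}

\begin{proof}
Write $s \sim t$ if $s^*t \in H$. This relation is symmetric. It is also transitive: if $s \sim t \sim u$, then $(s^*u)(u^*tt^*u) = (s^*t)(t^*u) \in H$, and $u^*tt^*u$ is idempotent, so $s^*u \in H$. Thus $\sim$ is an equivalence relation on the set of elements that are related to something. For $f = \sum \alpha_s s$, let $f_C$ be the part of $f$ supported in the class $C$. Then
\[
\eps(f^*f) = \sum_{s \sim t}\overline{\alpha_s}\alpha_t\, s^*t = \sum_C f_C^*f_C,
\]
which is positive in $\bbC H$ by Proposition \ref{prop_squares}.

Now let $\psi$ be a state of $C^*(H)$. By positivity, $\inp{k,l}_\psi = \psi(\eps(l^*k))$ is a semi-inner product on $\bbC S$. For $s \in S$ we have $\inp{sk,l}_\psi = \inp{k,s^*l}_\psi$ and
\[
\norm{k}_\psi^2 - \norm{sk}_\psi^2 = \norm{k - s^*sk}_\psi^2 \ge 0.
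\]
So left multiplication defines a representation of $S$ on the associated Hilbert space. For $b \in \bbC H$, applying this representation to the vector $b^*$ gives
\[
\psi((bb^*)^2) = \norm{bb^*}_\psi^2 \le \norm{b}_{C^*(S)}^2\,\psi(bb^*) \le \norm{b}_{C^*(S)}^2\norm{b}_{C^*(H)}^2.
\]
The supremum of the left side over $\psi$ is $\norm{b}_{C^*(H)}^4$, so $\norm{b}_{C^*(H)} \le \norm{b}_{C^*(S)}$. The reverse inequality holds because representations of $S$ restrict to $H$.
\end{proof}

\begin{corollary}
Theorems \ref{thm_main} and \ref{thm_zero} hold without the assumption that $H$ is $C^*$-isometric.
\end{corollary}

\begin{proof}
In Theorem \ref{thm_main} the kernel is upward closed, so Theorem \ref{thm_pos} applies. For a grading, work in $\bbC S/\bbC z$ and write $f = \sum_g f_g$ with $f_g$ supported in $\varphi^{-1}(g)$. Then $\eps(f^*f) = \sum_g f_g^*f_g$, which is positive in $\bbC H/\bbC z$ by Proposition \ref{prop_squares}. The second paragraph of the proof of Theorem \ref{thm_pos}, with $\psi$ a state of $C^*_0(H)$, then shows that $C^*_0(H)$ embeds in $C^*_0(S)$.
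\end{proof}

\end{document}
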